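\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=27truemm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\tCF}{\widetilde{CF}}
\newcommand{\tHF}{\widetilde{HF}}
\newcommand{\hCF}{\widehat{CF}}
\newcommand{\hHF}{\widehat{HF}}

\title[A short proof of the vanishing theorem for grid homology]{A short proof of the vanishing theorem for grid homology of spatial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kubota proved that the hat version of grid homology vanishes for a spatial graph with a sink, a source, or a cut edge.
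We give a short proof that handles the three cases at once.
Each case yields a grid diagram with a large unmarked block.
Every state has at least two points in this block, and one filtration shows that exchanging the two leftmost points cancels all states in pairs.
The same cancellation gives the K\"unneth formula for connected sums of links and its analogues for spatial graphs.
\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology \cite{OS-knot,Ras} assigns to a knot a bigraded vector space whose Euler characteristic is the Alexander polynomial.
Its original definition counts holomorphic disks.
Grid homology \cite{MOS,MOST,OSS} computes the same invariant by counting rectangles on a torus, and one would like its basic properties to have proofs as elementary as its definition.

Harvey and O'Donnol \cite{HO} carried grid homology over to transverse spatial graphs.
Kubota \cite{Kub} observed that the hat version still makes sense in the presence of sinks and sources, and proved that it vanishes if there is a sink, a source, or a cut edge.
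From this he obtained a combinatorial proof of the K\"unneth formula for connected sums.

We know of two earlier routes to the vanishing theorem.
The proof in \cite{Kub} treats sinks and sources by a mapping cone and two explicit homotopies.
For a cut edge it sorts the states of a $2n\times 2n$ diagram into $2n+1$ families.
Two of them cancel each other, one needs its own case analysis, and the rest are broken into auxiliary acyclic complexes by a modified Maslov grading.
The sequel \cite{Kub2} relies on the same lemmas.
The other route, also pointed out in \cite{Kub}, applies to graphs without sinks or sources and uses the holomorphic theory.
It identifies the hat version with sutured Floer homology \cite[Theorem 6.6]{HO} and then appeals to the vanishing result \cite[Proposition 9.18]{Juh} for sutured manifolds that are not taut.

In this paper we replace these arguments by a single pairing of the states.
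Two of the ingredients are not new.
Filtering a grid complex by weights on its squares, so that only the rectangles in a chosen region survive, goes back to the proof of stabilization invariance in \cite[Section 3.2]{MOST}.
Douglas and Manolescu \cite[Section 2.3]{DM} used that device to cancel in pairs the states of an unmarked planar grid, whose complex is the nilCoxeter complex.
Kubota's proof also draws its acyclicity from unmarked blocks \cite[Section 4]{Kub}, and we use a block diagram like his for a cut edge.
What we add is a weight that isolates one unmarked block of a toroidal diagram (Lemma \ref{lem:F}), and the observation that no exceptional states remain if the block is taken together with its whole boundary.

\subsection{MOY graphs}
A \textbf{transverse spatial graph} $f$ is a directed graph embedded in $S^3$, with a small disk at each vertex that has the incoming edges on one side and the outgoing edges on the other \cite[Definition 2.2]{HO}.
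An \textbf{MOY graph} $(f,\omega)$ carries in addition an integer $\omega(e)$ on each edge, such that the incoming and the outgoing edges at each vertex $v$ have the same sum $\omega(v)$.

A \textbf{sink} is a vertex with incoming edges but no outgoing ones, and a \textbf{source} is the reverse.
An isolated vertex is neither; the homology of a single point is nonzero.

\begin{dfn}
\label{dfn:cut}
An edge $e$ of $f$ is a \textbf{cut edge} if some embedded $2$-sphere meets the graph in exactly one point, which is a transverse intersection with the interior of $e$.
\end{dfn}

\subsection{Main results}
Our purpose is to reprove the following theorem.

\begin{thm}[{\cite[Theorem 1.4]{Kub}}]
\label{thm:main}
The homology $\hHF(f,\omega)$ of an MOY graph is zero in each of the following cases:
\begin{enumerate}[(1)]
\item $f$ has a sink or a source;
\item $f$ has a cut edge.
\end{enumerate}
\end{thm}

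Both parts are instances of one statement about diagrams.
A $p\times q$ \textbf{block} of an $n\times n$ toroidal grid is the \emph{closed} rectangle in which $p$ consecutive columns meet $q$ consecutive rows, where $1\le p,q\le n-1$.

\begin{thm}
\label{thm:block}
Let $g$ be an $n\times n$ graph grid diagram with an unmarked $p\times q$ block $P$, where $p+q=n$.
If some marked square shares no row and no column with $P$, then $\tCF(g)$ and $\hCF(g)$ are acyclic.
\end{thm}

The method also recovers the sum formulas of \cite{Kub}.
Place two MOY graphs $f_1$ and $f_2$ on opposite sides of a plane, with chosen vertices $v_1$ and $v_2$ next to each other.
This is the disjoint union $f_1\sqcup f_2$.
Identifying $v_1$ with $v_2$ gives the wedge sum $f_1\vee f_2$.
If $\omega(v_1)=\omega(v_2)$, exchanging the outgoing edges of $v_1$ and $v_2$ gives the connected sum $f_1\# f_2$.
All three inherit colorings, which we drop from the notation.
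Write $\F=\mathbb{Z}/2\mathbb{Z}$, and let $W(i)$ be the $\F$-vector space with two generators, in bigradings $(0,0)$ and $(-1,-i)$.

\begin{thm}[{cf.\ \cite[Corollary 1.6, Theorems 1.7 and 1.9]{Kub}}]
\label{thm:sums}
Suppose that neither $v_1$ nor $v_2$ is isolated.
The following isomorphisms preserve the Maslov grading and the relative Alexander grading:
\begin{enumerate}[(1)]
\item $\hHF(f_1\vee f_2)\cong\hHF(f_1)\otimes\hHF(f_2)$;
\item $\hHF(f_1\# f_2)\cong\hHF(f_1)\otimes\hHF(f_2)\otimes W(\omega(v_1))$, when $\omega(v_1)=\omega(v_2)$;
\item $\hHF(f_1\sqcup f_2)\cong\hHF(f_1)\otimes\hHF(f_2)\otimes W(0)$.
\end{enumerate}
\end{thm}

For a link $L$, let $\widehat{GH}(L)$ denote the grid model of $\widehat{HFK}(L)$ \cite[Section 8.2]{OSS}.
The next formula is due to Ozsv\'ath and Szab\'o \cite{OS-knot,OS-link} and was proved combinatorially in \cite[Corollary 1.8]{Kub}.
Our proof of it involves only link diagrams.

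\begin{thm}
\label{thm:links}
For oriented links $L_1$ and $L_2$, summed along any choice of components, there is a bigraded isomorphism
$\widehat{GH}(L_1\#L_2)\cong\widehat{GH}(L_1)\otimes\widehat{GH}(L_2)$.
\end{thm}

\subsection{Outline of the paper}
Section \ref{sec:def} fixes notation.
Section \ref{sec:block} proves Theorem \ref{thm:block}, and Section \ref{sec:main} deduces Theorem \ref{thm:main}.
These two sections contain the whole proof of the vanishing theorem.
Sections \ref{sec:links} and \ref{sec:sums} prove Theorems \ref{thm:links} and \ref{thm:sums}, and Section \ref{sec:ex} gives an example.

\section{Grid homology for MOY graphs}
\label{sec:def}

\subsection{The grid chain complexes}
We follow \cite{HO} and \cite[Section 2]{Kub}.
Divide the torus $\mathbb{R}^2/n\mathbb{Z}^2$ into unit squares.
A \textbf{graph grid diagram} $g$ marks some squares with an $O$ and some others with an $X$, so that every row and every column has exactly one $O$.
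Some $O$'s carry a star, and an unstarred $O$ has exactly one $X$ in its row and one in its column.
Join each $O$ to the $X$'s in its row, and join the $X$'s in its column to it, with vertical arcs passing over horizontal ones.
The result is a transverse spatial graph whose vertices are the starred $O$'s; every component is required to contain one.
We write $\mathbb{O}$ and $\mathbb{X}$ for the two sets of markings.

A \textbf{state} is a set $\x$ of $n$ lattice points, one on each horizontal circle and one on each vertical circle of the grid.
A \textbf{rectangle from $\x$ to $\y$} is an embedded rectangle $r$ whose southwest and northeast corners belong to $\x$, where $\y$ is obtained by replacing these two corners with the other two.
It is \textbf{empty} if its interior misses $\x$.

The complex $\tCF(g)$ has the states as a basis over $\F$, and its differential $\widetilde\partial$ counts the empty rectangles that contain no marking.
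The complex $\hCF(g)$ has the same basis over the polynomial ring with one variable $U_i$ for each unstarred marking $O_i$.
Its differential counts the empty rectangles that contain no $X$ and no starred $O$, each multiplied by the variables of the $O$'s that it contains.

Give each marking the color $\omega$ of the edge or vertex on which it lies.
The Maslov grading $M$ and the relative Alexander grading $A$ satisfy
\begin{equation}
\label{eq:gr}
\begin{aligned}
M(\x)-M(\y)&=1-2\,\#(r\cap\mathbb{O})+2\,\#(\x\cap\operatorname{Int}r),\\
A(\x)-A(\y)&=\omega(r\cap\mathbb{X})-\omega(r\cap\mathbb{O})
\end{aligned}
\end{equation}
for every rectangle $r$ from $\x$ to $\y$.
They are determined by these relations and by $M(\x^{NW})=0$, where $\x^{NW}$ consists of the northwest corners of the $O$'s (see \cite[Section 4.3]{OSS}).
The variable $U_i$ has bigrading $(-2,-\omega(O_i))$.

\subsection{The invariant \texorpdfstring{$\hHF$}{HF}}
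Every transverse spatial graph has a graph grid diagram, and the homology of $\hCF(g)$ depends only on the MOY graph; see \cite{HO} and \cite[Propositions 2.6 and 2.7]{Kub}.
This is the definition of $\hHF(f,\omega)$, and it is all that the proof of Theorem \ref{thm:main} takes from the literature on grid homology.

In Sections \ref{sec:links} and \ref{sec:sums} we also use the standard relation
\begin{equation}
\label{eq:tilde-hat}
\tHF(g)\cong\hHF(g)\otimes\bigotimes_{O_i\text{ unstarred}}W(\omega(O_i))
\end{equation}
(\cite[Proposition 4.32]{HO}, \cite[Proposition 2.8]{Kub}).
A common factor $W(i)$ can be cancelled from two isomorphic finite-dimensional bigraded spaces, as one sees from their Poincar\'e polynomials.

\section{The proof of Theorem \ref{thm:block}}
\label{sec:block}

Throughout this section, $P$ is an unmarked block of $g$, and $m$ is a marked square that shares no row and no column with $P$.
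The size of $P$ plays no role until the last step.

\begin{lem}
\label{lem:F}
There is an integer-valued function $F$ on the states with the following property.
If $r$ is an unmarked rectangle from $\x$ to $\y$, then $F(\x)=F(\y)$ when $r\subset P$, and $F(\x)>F(\y)$ otherwise.
\end{lem}

\begin{proof}
Give weight $1-n$ to the squares containing an $O$, and weight $1$ to all others.
Every row and every column has total weight zero.
Now for each square $s$ of $P$, subtract $1$ at $s$ and at $m$, and add $1$ at the two squares where the row of one meets the column of the other.
The totals of the rows and columns do not change, and the squares that gain weight lie outside $P$.
The resulting weight $w$ is therefore zero on $P$ and positive on every unmarked square outside $P$.

For integers $i,j\ge0$, let $\varphi(i,j)$ be the total weight of $[0,i]\times[0,j]$.
Since rows and columns have weight zero, $\varphi$ is $n$-periodic in both variables, so it is a function on the lattice points of the torus.
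Put $F(\x)=\sum_{z\in\x}\varphi(z)$.
By inclusion--exclusion at the four corners, $F(\x)-F(\y)$ is the total weight of $r$.
\end{proof}

\begin{prop}
\label{prop:cancel}
Let $C$ be the span of the states with at least two points in $P$.
If $C$ is a subcomplex of $\tCF(g)$, then it is acyclic.
\end{prop}

\begin{proof}
View $P$ as a rectangle in the plane.
For a state $\x\in C$, let $h_1,\dots,h_k$ be the heights of the points of $\x\cap P$, read from right to left, and put
\[
\Phi(\x)=\bigl(F(\x),h_1,\dots,h_{k-2}\bigr).
\]
Order these sequences lexicographically.

Let $\x'$ be obtained from $\x$ by exchanging the heights of the two leftmost points of $\x\cap P$.
This divides the states of $C$ into pairs $\{\x,\x'\}$.
The two points span a rectangle $r_\x\subset P$, which is empty and unmarked, and which goes from one member of the pair to the other.
In particular $\Phi(\x)=\Phi(\x')$.

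Let $r\ne r_\x$ be a rectangle from $\x$ to $\y$ counted by $\widetilde\partial$.
If $r\not\subset P$, then $F(\y)<F(\x)$.
If $r\subset P$, then $F(\y)=F(\x)$, and the northeast corner of $r$ is a point of $\x\cap P$ other than the two leftmost ones.
Passing to $\y$ lowers this point and fixes all points to its right.
In both cases $\Phi(\y)<\Phi(\x)$.

Thus $\Phi$ filters $C$, and the associated graded complex is a direct sum of copies of $\F\xrightarrow{\,1\,}\F$, one for each pair.
Hence $C$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
A state has $p+1$ points on the vertical circles that meet $P$.
Only $n-(q+1)=p-1$ horizontal circles miss $P$, so at least two of these points lie in $P$.
Therefore $C=\tCF(g)$, and this complex is acyclic by Proposition \ref{prop:cancel}.

Filter $\hCF(g)$ by the total degree in the variables $U_i$.
The filtration is finite in each Maslov grading because $M(U_i)=-2$.
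The associated graded complex is a direct sum of copies of $\tCF(g)$, one for each monomial.
Hence $\hCF(g)$ is acyclic as well.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}
\label{sec:main}

It remains to find the block.

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Take any diagram of $f$.
The $O$ of a source is the only marking in its column, so the other squares of that column form an unmarked $1\times(n-1)$ block.
The row of this $O$ contains an $X$, which shares no row and no column with the block.
Theorem \ref{thm:block} applies.
For a sink, interchange rows and columns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Let $e$ be a cut edge, and take a sphere as in Definition \ref{dfn:cut}.
After shrinking the vertex disks, we may assume that the sphere misses them.
Cutting $e$ at the sphere splits $f$ into graphs $f_1$ and $f_2$ with new univalent vertices $u_1$ and $u_2$, numbered so that $u_1$ is a sink and $u_2$ is a source.

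These two graphs determine $f$.
Indeed, $f$ is recovered by removing a small ball around $u_i$ from each $(S^3,f_i)$ and gluing the two boundary spheres so that the ends of the edges match.
An orientation-reversing gluing of spheres with one marked point is unique up to isotopy.
Consequently we obtain $f$ whenever we place $f_1$ and $f_2$ on opposite sides of a sphere and join $u_1$ to $u_2$ by an arc that crosses the sphere once.

Choose diagrams $g_1$ and $g_2$ of $f_1$ and $f_2$, of sizes $p$ and $q$.
Put them in the squares $[0,p]^2$ and $[p,n]^2$ of a grid of size $n=p+q$.
Add an $X$ in the row of $u_1$ and the column of $u_2$, and erase the stars of $u_1$ and $u_2$.
The new arc joins $u_1$ to $u_2$ and crosses once the plane separating the columns of $g_1$ from those of $g_2$.
So this diagram represents $f$.
Its $p\times q$ block $[0,p]\times[p,n]$ is unmarked and shares no row and no column with the new $X$.
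Theorem \ref{thm:block} applies.
\end{proof}

\section{The proof of Theorem \ref{thm:links}}
\label{sec:links}

For a sum of two graphs or links, the unmarked block is slightly smaller, and some states have only one point in it.
These are exactly the generators of the tensor product.

\subsection{Gluing two diagrams}
Let $g_1$ and $g_2$ be diagrams of sizes $a,b\ge2$, and put $n=a+b-1$.
Place them in $[0,a]^2$ and $[a-1,n]^2$, so that they overlap in the single square $c=[a-1,a]^2$.
We form an $n\times n$ diagram $g$ in two situations.
\begin{itemize}
\item[(W)] In both diagrams $c$ contains a starred $O$, representing $v_1$ and $v_2$ respectively.
We keep one starred $O$ in $c$.
Then $g$ represents $f_1\vee f_2$.
\item[(L)] Both are link diagrams, and $c$ contains an $O$ in $g_1$ and an $X$ in $g_2$.
We leave $c$ unmarked.
Then $g$ represents the connected sum along the components through $c$.
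\end{itemize}
Call the pair \textbf{adapted} if the lower right squares of $g_1$ and $g_2$,
\[
s_1=[a-1,a]\times[0,1],\qquad s_2=[n-1,n]\times[a-1,a],
\]
are both marked.
On the torus of $g_1$ the square $s_1$ is directly above $c$, and on the torus of $g_2$ the square $s_2$ is directly to the left of $c$.

An $X$ in the column of an $O$ can always be brought directly above it.
Insert a new row just above the $O$ and a new column beside it, and move the $X$ sideways into the new column.
In the new row, put an $O$ in the new column and an $X$ above the old $O$.
This only pushes one vertical arc aside, so the graph is unchanged.
In the same way, an $X$ in the row of an $O$ can be brought next to it on either side.
After cyclic permutations, we thus obtain an adapted pair in case (L), and also in case (W) if $v_1$ has an incoming edge and $v_2$ has an outgoing edge.

\subsection{The quasi-isomorphism}

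\begin{prop}
\label{prop:glue}
For an adapted pair there is a quasi-isomorphism
\[
\tCF(g)\longrightarrow\tCF(g_1)\otimes\tCF(g_2)
\]
that preserves the Maslov grading and the relative Alexander grading.
\end{prop}

\begin{proof}
Consider the annuli $V=[0,a-1]\times S^1$ and $H=S^1\times[a,n]$.
The block $P=V\cap H$ is unmarked and shares no row and no column with $s_1$.
A state $\x$ has $a$ points in $V$, $b$ points in $H$, and $a+b-1$ points in all.
Hence $k(\x)=\#(\x\cap P)$ is at least $1$, with equality exactly when $\x\subset V\cup H$.

Let $r=I\times J$ be a rectangle from $\x$ to $\y$, where $I$ runs from $i$ to $i'$ and $J$ runs from $j$ to $j'$.
If $\chi$ and $\chi'$ are the indicator functions of the arcs $[0,a-1]$ and $[a,n]$, then
\[
k(\x)-k(\y)=\bigl(\chi(i')-\chi(i)\bigr)\bigl(\chi'(j')-\chi'(j)\bigr).
\]
If both factors are $-1$, then $r$ contains $s_1$, and if both are $1$, then $r$ contains $s_2$.
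So $\widetilde\partial$ never decreases $k$.
The states with $k\ge2$ therefore span a subcomplex $C$, which is acyclic by Proposition \ref{prop:cancel}.
We show that $\tCF(g)/C$ is the tensor product.

Let $k(\x)=1$.
Collapsing the heights $[a,n]$ to a point turns $\x\cap V$ into a state $\x_1$ of $g_1$.
Collapsing the horizontal interval $[0,a-1]$ to a point turns $\x\cap H$ into a state $\x_2$ of $g_2$.
The map $\x\mapsto(\x_1,\x_2)$ is a bijection, because the point $(i,j)$ of $\x\cap P$ is recovered from $(i,a)\in\x_1$ and $(a-1,j)\in\x_2$.

A rectangle between two states with $k=1$ has all its corners in $V\cup H$.
So its vertical sides both lie in $V$, or its horizontal sides both lie in $H$.
These alternatives exclude each other since $k=1$.
Reflection in the antidiagonal interchanges them, along with the roles of $g_1$ and $g_2$, so we treat only the first.
The rectangles $r=I\times J$ from $\x$ with vertical sides in $V$ leave $\x_2$ unchanged.
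They correspond bijectively to the rectangles $r_1$ from $\x_1$, each being given by an ordered pair of points of $\x\cap V$.
\begin{itemize}
\item If $I\subset[0,a-1]$ or $J\subset[1,a-1]$, then $r$ and $r_1$ contain the same markings, and the same points of the state in their interiors.
\item Otherwise $I$ contains $[a-1,n]$, and $J$ contains $[0,1]$ or $[a-1,a]$.
Then $r$ contains $s_1$ or $s_2$, while $r_1$ contains $s_1$ or $c$, so neither is counted.
\end{itemize}
Thus $\x\mapsto\x_1\otimes\x_2$ is an isomorphism from $\tCF(g)/C$ to the tensor product.

Any two states of $g_1$ are joined by a sequence of rectangles with $I\subset[0,a-1]$, and symmetrically for $g_2$.
By \eqref{eq:gr}, the isomorphism preserves both relative gradings.
Finally, the state $\x=\x^{NW}$ of $g$ lies in $V\cup H$.
Each $\x_i$ agrees with the state $\x^{NW}$ of $g_i$ except possibly at one point, and hence equals it.
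So the absolute Maslov grading is preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
Apply Proposition \ref{prop:glue} in case (L).
The last paragraph of its proof applies equally to the Maslov grading $M_{\mathbb{X}}$ defined by the $X$'s in place of the $O$'s.
For an $n\times n$ diagram of an $\ell$-component link $L$, we have \cite[Section 8.2]{OSS}
\[
A=\frac{M-M_{\mathbb{X}}-(n-\ell)}{2},\qquad
\tHF(g)\cong\widehat{GH}(L)\otimes W(1)^{\otimes(n-\ell)}.
\]
The number $n-\ell$ is additive under our gluing.
So the absolute Alexander grading is preserved too, and cancelling the factors $W(1)$ gives the theorem.
\end{proof}

\section{The proof of Theorem \ref{thm:sums}}
\label{sec:sums}

If $v_1$ and $v_2$ are both sinks or both sources, then both sides of (1) and of (2) vanish by Theorem \ref{thm:main}.
Otherwise, after interchanging $f_1$ and $f_2$ if necessary, $v_1$ has an incoming edge and $v_2$ has an outgoing edge.
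For (1) and (2) we may therefore fix an adapted pair $g_1,g_2$ of type (W), with glued diagram $g$.

\begin{proof}[Proof of Theorem \ref{thm:sums} (1)]
The unstarred $O$'s of $g$ are those of $g_1$ and $g_2$.
So the claim follows from Proposition \ref{prop:glue} and \eqref{eq:tilde-hat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums} (2)]
As in \cite[Section 7]{Kub}, we compare two mapping cones.
Move $g_1$ and $g_2$ apart so that they occupy $[0,a]^2$ and $[a,a+b]^2$.
The $O$'s of $v_1$ and $v_2$ are then in the southwest and northeast squares at the point $z=(a,a)$.
Moving them to the northwest and southeast squares gives a diagram $g_\#$ of $f_1\#f_2$.
Leaving them in place and adding an $X$ in the southeast square gives a diagram $g'$.
By Theorem \ref{thm:block}, applied to $[0,a]\times[a,a+b]$, the complex $\tCF(g')$ is acyclic.

Let $\widetilde I$ be spanned by the states containing $z$, and $\widetilde N$ by the others.
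A rectangle that covers one of the four squares at $z$, without having $z$ as a corner, covers two adjacent ones and is counted in neither diagram.
Hence $\widetilde I$ and $\widetilde N$ inherit the same differentials from both diagrams, and
\[
\tCF(g_\#)=\operatorname{Cone}(\psi\colon\widetilde I\to\widetilde N),\qquad
\tCF(g')=\operatorname{Cone}(\phi\colon\widetilde N\to\widetilde I).
\]
Here $\psi$ counts rectangles with southwest or northeast corner $z$, and $\phi$ counts those with southeast corner $z$.
Since the second cone is acyclic, $\phi$ is a quasi-isomorphism.

A rectangle of $\psi$ followed by a rectangle of $\phi$ must return to the original state.
The two together would form an annulus containing the row just above $z$ or the column just to its left.
That row contains an $X$ of $g_2$, and that column contains an $X$ of $g_1$.
Hence $\phi\psi=0$, and $\psi$ is zero on homology.
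Each rectangle of $\phi$ contains exactly one marking of $g_\#$, an $O$ of color $\omega(v_1)$.
By \eqref{eq:gr}, $\phi$ raises the bigrading of $g_\#$ by $(1,\omega(v_1))$, so
\[
\tHF(g_\#)\cong H(\widetilde I)\oplus H(\widetilde N)\cong H(\widetilde I)\otimes W(\omega(v_1)).
\]
Deleting $z$ and the two circles through it merges the four squares into $c$ and identifies $\widetilde I$ with $\tCF(g)$.
This identification respects \eqref{eq:gr} and sends $\x^{NW}$ to $\x^{NW}$, so it preserves the gradings.
Now apply \eqref{eq:tilde-hat} and part (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums} (3)]
Let $\mathcal{U}$ be an unknotted loop of color $1$ with one vertex.
The grid homologies of the unknot and the two-component unlink are $\hHF(\mathcal{U})\cong\F$, in Maslov grading $0$, and $\hHF(\mathcal{U}\sqcup\mathcal{U})\cong W(0)$; see \cite[Section 8.4]{OSS}.
Wedging a copy of $\mathcal{U}$ onto $f_1\sqcup f_2$ at each of $v_1$ and $v_2$ gives the same graph as wedging $f_1$ and $f_2$ onto the two vertices of $\mathcal{U}\sqcup\mathcal{U}$.
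Apply (1) to both descriptions.
\end{proof}

\section{An example and remarks}
\label{sec:ex}

On the left below is a diagram of the trivial handcuff graph.
Take $P$ to be its upper left $2\times2$ block and $m$ to be the bold $\mathbf{X}$, which lies on the cut edge.
On the right is the weight $w$ of Lemma \ref{lem:F}.
\[
\begin{array}{|c|c|c|c|}
\hline
 & & X & O\\ \hline
 & & O^* & X\\ \hline
X & O^* & \mathbf{X} & \\ \hline
O & X & & \\ \hline
\end{array}
\qquad\qquad
\begin{array}{|r|r|r|r|}
\hline
0 & 0 & 3 & -3\\ \hline
0 & 0 & -1 & 1\\ \hline
3 & -1 & -3 & 1\\ \hline
-3 & 1 & 1 & 1\\ \hline
\end{array}
\]
The closed block contains $3\times3$ lattice points, and each of the $24$ states uses at least two of them.
Proposition \ref{prop:cancel} cancels the states in $12$ pairs.

\begin{rem}
\begin{itemize}
\item Theorem \ref{thm:block} places no bound on the number of markings in the block opposite to $P$.
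It therefore also applies when $g_1$ and $g_2$ in Section \ref{sec:main} are joined by several $X$'s in that block, that is, by several edges running in the same direction.
\item The marked square in Theorem \ref{thm:block} cannot be dispensed with.
Without it the diagram represents a disjoint union, whose homology need not vanish.
\item The proof of Theorem \ref{thm:block} uses only that the coefficient of $r_\x$ is a unit.
It is valid over $\mathbb{Z}$ for any choice of signs that makes the differential square to zero.
\end{itemize}
\end{rem}

\end{document}
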